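\documentclass[11pt, a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{intrographs}{Theorem~\ref{graph_theorem}}
\newtheorem*{introgroups}{Theorem~\ref{group_theorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\core}{Core}

\title{On intersections of conjugates in free groups: a short proof of a bilinear bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that if $A$ and $B$ are finitely generated subgroups of a free group, then the ranks of the intersections $A\cap B^g$, taken one from each conjugacy class, sum to at most $216\cdot\rk(A)\cdot\rk(B)$. This strengthens Linton's bound of order $(\rk(A)\cdot\rk(B))^2$ and is optimal up to the constant. Apart from Stallings graphs, the only tool is the critical factorisation theorem for words, whose short proof we include. The same argument covers forwards immersions of directed graphs.
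\end{abstract}

\maketitle

\section{Introduction}

The fibre product $\Gamma\times_{\Delta}\Lambda$ of two graph immersions $\gamma:\Gamma\to\Delta$ and $\lambda:\Lambda\to\Delta$ records the paths in $\Delta$ that lift to both graphs. The components of its core that branch are easy to count, since their branch points lie over branch points of both factors. The circles are harder. Their number is not bounded by the topology of the factors: if $\Gamma$ and $\Lambda$ are connected $n$-fold covers of a circle $\Delta$, there are $n$ of them. However, Linton \cite[Theorem 5.12]{linton} proved that the maps from the components to $\Delta$ fall into at most $C\cdot(\beta_1(\Gamma)\cdot\beta_1(\Lambda))^2$ free homotopy classes, where $C$ is a universal constant and $\beta_1$ is the first Betti number.

We give a short proof of a stronger bound. Two graphs mapping to $\Delta$ are \emph{isomorphic over $\Delta$} if some isomorphism between them commutes with the maps. The remaining terms are defined in Section \ref{graphs_section}.

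\begin{intrographs}
Let $\gamma:\Gamma\to\Delta$ and $\lambda:\Lambda\to\Delta$ be forwards immersions of directed or undirected graphs, with $\Gamma$ and $\Lambda$ finite. If $K_1,\dots,K_n$ are components of $\core(\Gamma\times_{\Delta}\Lambda)$, no two of which are isomorphic over $\Delta$, then:
\[
\sum_{i=1}^n\beta_1(K_i)\leq 216\cdot\beta_1(\Gamma)\cdot\beta_1(\Lambda).
\]
\end{intrographs}

To prove this, we cut $\Gamma$ and $\Lambda$ at their branch points into arcs, and choose a critical factorisation of the word read along each arc. These choices single out at most four edges of the fibre product for each pair of arcs. On a circle that avoids all such edges, the largest period of an arc spreads round the whole circle. That circle is then determined, up to isomorphism over $\Delta$, by one pair of arcs.

Two features of this plan come from \cite{linton}: the use of periods of arcs, and the separate treatment of a family of periodic circles. Counting by means of a critical factorisation is a classical idea, and Lemma \ref{anchor_count} is modelled on the bound for the number of disjoint interpretations of a word \cite[Theorem 8.3.1]{lothaire}. The new step is the spreading argument, Proposition \ref{spreading}. Together these replace the cyclic shift theorem, the classification of overlaps by arithmetic progressions, the theory of $w$-graphs and the edge counts in \cite{linton}. We do not consider the marked vertices or the algorithms of that paper.

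\subsection{Free groups}

Let $A$ and $B$ be finitely generated subgroups of a free group $F$. Howson \cite{howson} and Hanna Neumann \cite{hanna} bounded $\rk(A\cap B)$ by a function of $\rk(A)$ and $\rk(B)$. Walter Neumann \cite{walter} extended this to a sum over the intersections $A\cap B^g$, and the sharp form of his inequality is due to Friedman \cite{friedman} and Mineyev \cite{mineyev}. Their sums involve the reduced rank $\max\{0,\rk-1\}$, so cyclic intersections contribute nothing to them.

Walter Neumann suggested that the ranks of $A$ and $B$ might also control the sum of the full ranks, taken over the $F$-conjugacy classes $[A\cap B^g]$. When $B$ is cyclic, this follows from the $w$-cycles theorem of Helfer--Wise \cite{helfer} and Louder--Wilton \cite{louder}. The general case is Linton's main theorem \cite[Theorem 6.6]{linton}, which gives the bound $C\cdot(\rk(A)\cdot\rk(B))^2$. We know of no other proof in the literature. Theorem \ref{graph_theorem} recovers this result and removes the square, using neither the Friedman--Mineyev theorem nor the $w$-cycles theorem.

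\begin{introgroups}
If $A$ and $B$ are finitely generated subgroups of a free group $F$, then:
\[
\sum_{[A\cap B^g]}\rk(A\cap B^g)\leq 216\cdot\rk(A)\cdot\rk(B).
\]
\end{introgroups}

The sum can equal $\rk(A)\cdot\rk(B)$ for any prescribed ranks (Example \ref{sharp}). We have not tried to optimise the constant.

\subsection{Organisation of the paper}

Section \ref{words_section} proves the critical factorisation theorem and Section \ref{graphs_section} fixes our conventions for graphs. We prove Theorem \ref{graph_theorem} in Section \ref{structure_section} and deduce Theorem \ref{group_theorem} in Section \ref{groups_section}.

\section{Periods of words}
\label{words_section}

We write a finite word as $x=x[0]\cdots x[|x|-1]$, index bi-infinite words by $\Z$, and put $x[i:j]=x[i]\cdots x[j-1]$. An integer $p\geq1$ is a \emph{period} of $x$ if $x[i]=x[i+p]$ whenever both sides are defined. The least period is denoted by $\per(x)$. Thus $\per(x)\leq|x|$ for every non-empty finite word.

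\begin{definition}
A \emph{repetition} for a factorisation $x=uv$ is a non-empty word $z$ such that one of $z,u$ is a suffix of the other, and one of $z,v$ is a prefix of the other. We call the factorisation \emph{critical} if $|u|<\per(x)$ and every repetition has length at least $\per(x)$.
\end{definition}

In a critical factorisation $u$ may be empty, but $v$ may not. The following theorem is due to C\'esari--Vincent \cite{cesari} and Duval \cite{duval}. The proof is that of Crochemore and Perrin \cite{crochemore}.

\begin{theorem}
\label{critical}
Every non-empty finite word $x$ has a critical factorisation.
\end{theorem}

\begin{proof}
A total order on the alphabet and its opposite induce two lexicographic orders $\leq_1$ and $\leq_2$. In both, a word is larger than its proper prefixes. Let $v_i$ be the $\leq_i$-largest suffix of $x$. Exchanging the orders if necessary, assume that $|v_1|\leq|v_2|$. Put $v=v_1$ and write $x=uv$ and $v_2=yv$, so that $y$ is a suffix of $u$. Let $z$ be a repetition for $x=uv$.

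We first show that $u$ is a proper suffix of $z$. If not, then $zv$ is a suffix of $x$, and so $zv<_1v$. Hence $v$ is not a prefix of $z$, and we may write $v=zs$. Cancelling $z$ gives $v<_1s$, which is impossible because $s$ is a suffix of $x$.

Next we show that $v$ is a prefix of $zv$. This is clear if $v$ is a prefix of $z$, so suppose that $v=zs$. As $y$ is a suffix of $z$, both $s$ and $ys$ are suffixes of $x$. Therefore $s\leq_1v$ and $ys\leq_2yv$, and the latter gives $s\leq_2v$. The two orders disagree on any two words neither of which is a prefix of the other. So $s$ is a prefix of $v$, and $v=zs$ is a prefix of $zv$.

It follows that $|z|$ is a period of $zv$, and hence of its suffix $x$. Thus $|z|\geq\per(x)$.

Finally, extend $x$ to a bi-infinite word with period $\per(x)$. The $\per(x)$ letters that follow $u$ form a repetition, so $|u|<\per(x)$ by the first step.
\end{proof}

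\section{Graphs}
\label{graphs_section}

A \emph{directed graph} consists of a set of vertices, a set of edges, and maps $o$ and $t$ giving the origin and target of each edge. An \emph{undirected graph} has in addition a fixed point free involution $e\mapsto e^{-1}$ on its edges, with $o(e^{-1})=t(e)$. Graph maps preserve all of this structure. We treat both kinds of graph together, though only the second is needed for free groups.

Topological terms, such as component, circle and valence, refer to the geometric realisation. This has one $1$-cell for each edge in the directed case, and for each pair $\{e,e^{-1}\}$ in the undirected case. We write $\deg^+(v)$ for the number of edges with origin $v$.

A \emph{path} is a finite or bi-infinite word in the edges, in which each edge ends where the next begins. In an undirected graph we also require that no edge is followed by its inverse. A \emph{cycle} is a periodic bi-infinite path. The union of the cycles in $\Gamma$ is the subgraph $\core(\Gamma)$, and $\Gamma$ is a \emph{core graph} if $\Gamma=\core(\Gamma)$. Every vertex of a core graph has valence at least two.

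\begin{definition}
Let $\Gamma$ be a finite core graph. Let $\bar V(\Gamma)$ consist of the vertices of valence at least three, together with one vertex from each circle component. An \emph{arc} is a non-empty finite path whose endpoints lie in $\bar V(\Gamma)$ and whose interior vertices do not. The set of arcs is denoted by $\bar E(\Gamma)$.
\end{definition}

Each edge of $\Gamma$ equals $e[i]$ for exactly one arc $e$ and one index $i$. A path through $e[i]$ has to follow $e$, both forwards and backwards, until either the path or the arc ends. In particular, every cycle is a concatenation of arcs.

\begin{lemma}
\label{arc_count}
If $\Gamma$ is a finite core graph, then $|\bar E(\Gamma)|\leq6\cdot\beta_1(\Gamma)$.
\end{lemma}

\begin{proof}
We may assume that $\Gamma$ is connected. Suppose that the $n$ points of $\bar V(\Gamma)$ cut it into $m$ open segments. If $\Gamma$ is a circle, then $m=\beta_1(\Gamma)=1$. Otherwise $3n\leq2m$, and so $\beta_1(\Gamma)=m-n+1>m/3$. Each segment carries at most two arcs.
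\end{proof}

\subsection{The fibre product}

A graph map $\gamma:\Gamma\to\Delta$ is a \emph{forwards immersion} if distinct edges with a common origin have distinct images. For undirected graphs this is the usual notion of immersion \cite{stallings}. Such a map sends paths to paths. The image of a path in $\Delta$ is its \emph{label}, and a finite path is determined by its origin and its label.

Given a second forwards immersion $\lambda:\Lambda\to\Delta$, the vertices and edges of $\Gamma\times_\Delta\Lambda$ are the pairs $(a,b)$ of vertices, or of edges, with $\gamma(a)=\lambda(b)$. The structure maps are defined coordinatewise, and both projections are forwards immersions. As cycles project to cycles, we have:
\begin{equation}
\label{cores}
\core(\Gamma\times_\Delta\Lambda)=\core(\core(\Gamma)\times_\Delta\core(\Lambda)).
\end{equation}

\section{The components of $\Gamma\times_\Delta\Lambda$}
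\label{structure_section}

Fix finite core graphs $\Gamma$ and $\Lambda$ with forwards immersions to $\Delta$, and put:
\[
\Theta=\core(\Gamma\times_\Delta\Lambda),\qquad N=|\bar E(\Gamma)|\cdot|\bar E(\Lambda)|.
\]
For each arc $e$ of either graph, use Theorem \ref{critical} to choose a critical factorisation $u_ev_e$ of its label. We write $p_e$ for the least period of this label.

\subsection{Counting anchors}

\begin{definition}
Let $e$ be an arc of $\Gamma$ and let $\tilde e$ be a path in $\Theta$ that projects to $e$. There is a unique arc $f$ of $\Lambda$ and a unique index $i$ with
\[
\tilde e[\,|u_e|\,]=(e[\,|u_e|\,],f[i]).
\]
We call this edge of $\Theta$ an \emph{anchor} if $f[i]$ is among the first $p_e$ or the last $p_e$ edges of $f$. The edges obtained in the same way with $\Gamma$ and $\Lambda$ exchanged are also called anchors.
\end{definition}

\begin{lemma}
\label{anchor_count}
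There are at most $4N$ anchors.
\end{lemma}

\begin{proof}
Fix $e\in\bar E(\Gamma)$ and $f\in\bar E(\Lambda)$, and suppose that two lifts of $e$ give the edges $f[i]$ and $f[j]$, with $i<j$. Let $z$ be the label of $f[i:j]$. In $\Lambda$, the first lift follows $f$ forwards from $f[i]$, so one of $z,v_e$ is a prefix of the other. The second follows $f$ backwards from $f[j]$, so one of $z,u_e$ is a suffix of the other. Thus $z$ is a repetition, and $j-i\geq p_e$.

The pair $(e,f)$ therefore gives at most two anchors, one at each end of $f$. Exchanging $\Gamma$ and $\Lambda$ gives at most two more.
\end{proof}

\subsection{Cycles without anchors}

If $c$ is a cycle in $\Theta$, we write $c_\Gamma$ and $c_\Lambda$ for its projections.

\begin{proposition}
\label{spreading}
Let $c$ be a cycle in $\Theta$ that contains no anchor, and let $w$ be its label. Then there are arcs $e$ in $c_\Gamma$ and $f$ in $c_\Lambda$ such that $p_e=p_f$ and this number is a period of $w$.
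\end{proposition}

\begin{proof}
Cutting $c_\Gamma$ and $c_\Lambda$ into arcs gives two partitions of $\Z$ into finite intervals. Let $p$ be the largest value of $p_e$ over all the arcs $e$ that occur in either projection. Call an interval of either partition \emph{extremal} if its arc attains this value.

We claim that if an extremal interval begins at $a$, then some extremal interval of the other partition contains $[a-1,a+p]$. Let $e$ be the arc of the given interval and put $k=a+|u_e|$, so that $a\leq k<a+p$. Let $J$ be the interval of the other partition that contains $k$. Since $c[k]$ is not an anchor, we have:
\[
J\supseteq[k-p,k+p]\supseteq[a-1,a+p].
\]
Let $q$ be the least period of $w$ on $J$. Then $q\leq p$ by the choice of $p$, and so $w[k-q:k]=w[k:k+q]$. This word is a repetition for $u_ev_e$, which gives $q\geq p$. Hence $J$ is extremal, proving the claim.

Applying the claim repeatedly, we obtain extremal intervals $I_0,I_1,\dots$, taken alternately from the two partitions. They begin at points $a_0>a_1>\cdots$ and satisfy $I_{n+1}\supseteq[a_{n+1},a_n+p]$. Therefore $w[i]=w[i+p]$ whenever $a_{n+1}\leq i\leq a_n$, and so for all $i\leq a_0$. As $w$ is periodic, this holds for all $i\in\Z$. The arcs of $I_0$ and $I_1$ are the required pair.
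\end{proof}

\begin{corollary}
\label{circle_count}
The circle components of $\Theta$ that contain no anchor fall into at most $N$ isomorphism classes over $\Delta$.
\end{corollary}

\begin{proof}
Let $S$ be such a component, let $c$ be a cycle running round it, and let $w$, $e$ and $f$ be as in Proposition \ref{spreading}. It is enough to show that the pair $(e,f)$ determines $S$ up to isomorphism over $\Delta$.

From an occurrence of $e$ onwards, the label of $c_\Gamma$ repeats the first $p_e$ letters of the label of $e$ forever. Since $\gamma$ is a forwards immersion, $e$ determines $c_\Gamma$ from that point on. As $c_\Gamma$ is periodic, $e$ determines it, and hence $w$, up to a shift. In the same way, $f$ determines $c_\Lambda$ up to a shift. The length of $S$ is
\[
\per(c)=\operatorname{lcm}(\per(c_\Gamma),\per(c_\Lambda)),
\]
where the cycles are regarded as words in the edges. Shifts do not affect the right-hand side. So $(e,f)$ determines the length of $S$ and the cyclic word read round it.
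\end{proof}

\subsection{Bounding the total rank}

The remaining components are handled by the usual count of branch points, which goes back to \cite{howson,hanna}.

\begin{lemma}
\label{branch_count}
The first Betti numbers of the components of $\Theta$ that are not circles sum to at most $N$.
\end{lemma}

\begin{proof}
Put $d=1$ in the directed case and $d=2$ in the undirected case. Every vertex $v$ of a core graph has $\deg^+(v)\geq d$; call $v$ a \emph{fork} if the inequality is strict. For a component $K$ of $\Theta$ we have:
\[
\beta_1(K)=1+\sum_{v\text{ a fork of }K}\left(\frac{\deg^+(v)}{d}-1\right).
\]
If $K$ is not a circle, then it has a fork, and so $\beta_1(K)$ is at most the number of edges leaving its forks. The projections are forwards immersions, so they send forks to forks, and these lie in $\bar V(\Gamma)$ and $\bar V(\Lambda)$. Each edge leaving a fork of $\Theta$ thus has the form $(e[0],f[0])$ with $e\in\bar E(\Gamma)$ and $f\in\bar E(\Lambda)$. There are at most $N$ such edges.
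\end{proof}

\begin{theorem}
\label{graph_theorem}
Let $\gamma:\Gamma\to\Delta$ and $\lambda:\Lambda\to\Delta$ be forwards immersions of directed or undirected graphs, with $\Gamma$ and $\Lambda$ finite. If $K_1,\dots,K_n$ are components of $\core(\Gamma\times_{\Delta}\Lambda)$, no two of which are isomorphic over $\Delta$, then:
\[
\sum_{i=1}^n\beta_1(K_i)\leq 216\cdot\beta_1(\Gamma)\cdot\beta_1(\Lambda).
\]
\end{theorem}

\begin{proof}
Passing to a subgraph does not increase $\beta_1$, so by \eqref{cores} we may assume that $\Gamma$ and $\Lambda$ are core graphs. The $K_i$ that are not circles contribute at most $N$ by Lemma \ref{branch_count}. The circles that contain an anchor contribute at most $4N$ by Lemma \ref{anchor_count}. The other circles contribute at most $N$ by Corollary \ref{circle_count}. Finally, $6N\leq216\cdot\beta_1(\Gamma)\cdot\beta_1(\Lambda)$ by Lemma \ref{arc_count}.
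\end{proof}

\section{Free groups}
\label{groups_section}

All graphs in this section are undirected, and $B^g=g^{-1}Bg$. We use the standard fact (see \cite{stallings}) that a connected graph with non-trivial fundamental group deformation retracts to its core, and that the core is finite if this group is finitely generated.

\begin{theorem}
\label{group_theorem}
If $A$ and $B$ are finitely generated subgroups of a free group $F$, then:
\[
\sum_{[A\cap B^g]}\rk(A\cap B^g)\leq 216\cdot\rk(A)\cdot\rk(B).
\]
\end{theorem}

\begin{proof}
We may assume that $A$ and $B$ are non-trivial. Let $\Delta$ be a rose with fundamental group $F$. Let $\Delta_A$ and $\Delta_B$ be the covers corresponding to $A$ and $B$, whose vertices are the right cosets of these subgroups. Their cores $\Gamma$ and $\Lambda$ are finite, with $\beta_1(\Gamma)=\rk(A)$ and $\beta_1(\Lambda)=\rk(B)$.

The fundamental group of the cover $\Delta_A\times_\Delta\Delta_B$ at the vertex $(A,Bg)$ is $A\cap B^g$. Suppose that this group is non-trivial. By \eqref{cores}, the core of the component containing $(A,Bg)$ is a component $K$ of $\core(\Gamma\times_\Delta\Lambda)$, and $\pi_1(K)$ maps isomorphically onto a conjugate of $A\cap B^g$. Intersections that are not conjugate therefore give components that are not isomorphic over $\Delta$. Now apply Theorem \ref{graph_theorem}.
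\end{proof}

The following variant of \cite[Example 5.13]{linton} shows that only the constant can be improved.

\begin{example}
\label{sharp}
Let $F$ be free on $a,b,c$, let $p_1,\dots,p_k,q_1,\dots,q_m$ be distinct primes, and put:
\[
A=\langle b^ia^{p_i}b^{-i}\mid1\leq i\leq k\rangle,\qquad B=\langle c^ja^{q_j}c^{-j}\mid1\leq j\leq m\rangle.
\]
The graph $\Gamma$ consists of $k$ disjoint circles labelled $a^{p_i}$, joined in a row by $b$-edges, and $\Lambda$ has a similar description. Only $a$-edges appear in the fibre product, which consists of one circle labelled $a^{p_iq_j}$ for each pair $(i,j)$. These circles have distinct lengths, so the sum in Theorem \ref{group_theorem} equals $k\cdot m=\rk(A)\cdot\rk(B)$.
\end{example}

\end{document}
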